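\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\HH}{H_{\bar f}^*H_{\bar g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bfseries Bounded Hankel Products on the Fock Space}
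\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
We determine when the Hankel product $\HH$ is bounded on the Fock
space over $\C^n$, for all symbols $f,g$ in that space at least one
of which has order less than two. Such a product is bounded exactly
when its Berezin transform is bounded, and it is then a linear
combination of the identity and at most $2n$ commuting Weyl
operators. We list the corresponding pairs of symbols, compute the
norm and the essential norm, and show that only the zero product is
compact. The Berezin transform criterion can fail when both symbols
have order two. For symbols of exponential type we also treat finite
sums of Hankel products. It follows that Toeplitz operators with
pluriharmonic symbols of exponential type commute as soon as their
commutator is compact.
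\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

Products of Hankel operators measure the failure of the Toeplitz
calculus to be multiplicative. If $\mathbf P$ is the orthogonal
projection of an $L^2$ space onto a subspace of analytic functions,
the Toeplitz and Hankel operators with symbol $u$ are
$T_uh=\mathbf P(uh)$ and $H_uh=(I-\mathbf P)(uh)$. For analytic $f$
and $g$ they are related by
\[
\HH=T_{f\bar g}-T_fT_{\bar g}.
\]
On the Hardy space, Brown and Halmos~\cite{BH} showed that a Hankel
product vanishes only if one factor does. Compact products with
bounded symbols were described by Axler, Chang and
Sarason~\cite{ACS} and Volberg~\cite{Volberg}. For unbounded symbols,
a product can be bounded although neither factor is.
Sarason~\cite{Sarason} asked when $T_fT_{\bar g}$ is bounded, and the
companion question for Hankel products was studied by
Zheng~\cite{Zheng} on the Hardy space and by Stroethoff and
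Zheng~\cite{SZ} on the Bergman space.

This paper concerns the Fock space. For $z,w\in\C^n$, write
$z\cdot w=\sum_jz_jw_j$, and let
$d\lambda=\pi^{-n}e^{-|z|^2}\,dV$, where $dV$ is Lebesgue measure.
The Fock space $\F^2$ is the space of entire functions in
$L^2(\C^n,d\lambda)$; see \cite{Zhu}. Its reproducing kernels, their
normalizations, and the unitary Weyl operators are
\[
K_a(z)=e^{z\cdot\bar a},\qquad k_a=e^{-|a|^2/2}K_a,\qquad
W_ah(z)=k_a(z)h(z-a).
\]
The Hankel product is defined as a form on the span of the kernels by
\begin{equation}\label{eq:definition}
\ip{\HH K_w}{K_z}
=\int_{\C^n}f\bar g\,K_w\overline{K_z}\,d\lambda
-f(z)\overline{g(w)}K_w(z).
\end{equation}
It is called bounded if this form comes from a bounded operator.
Its Berezin transform is
\[
B_{f,g}(z)=\ip{\HH k_z}{k_z}
=\int_{\C^n}(f\bar g)(z+\zeta)\,d\lambda(\zeta)-f(z)\overline{g(z)}.
\]
An entire function $h$ has \emph{order less than two} if
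$|h(z)|\le Ce^{C|z|^\rho}$ for some $\rho<2$, and it has
\emph{exponential type} if one can take $\rho=1$. Every function in
$\F^2$ is $O(e^{|z|^2/2})$. Hence the integrals above converge
whenever $f,g\in\F^2$ and one of them has order less than two.

Cho, Park and Zhu~\cite{CPZ} solved Sarason's problem on $\F^2$. For
nonzero $f,g\in\F^2$, the product $T_fT_{\bar g}$ is bounded exactly
when $f$ and $g$ are multiples of $K_a$ and $K_{-a}$ for some $a$.
The Hankel problem is harder, because the two terms in
\eqref{eq:definition} can be very large and still cancel. For
instance, $\HH=0$ on $\F^2(\C)$ when $f(z)=e^{2\pi iz}$ and
$g(z)=e^z$. Bauer, Choe and Koo~\cite{BCK} related such zero products
to eigenfunctions of the Laplacian, and described them explicitly for
symbols of exponential type in one variable.

Ma, Yan, Zheng and Zhu~\cite{MYZZ} took up the problem of deciding
when $\HH$ is bounded or compact on the Fock space. They showed that
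the natural analogue of Sarason's condition does not characterize
boundedness, and they treated special classes of symbols.
Qin~\cite{Qin} studied Fock--Sobolev spaces of positive order, again
for special symbols, and listed the determination of all bounded
Hankel products as an open problem \cite[Section~6]{Qin}. To our
knowledge, no characterization on $\F^2$ has been available, even for
symbols of exponential type in one variable.

We solve the problem in every dimension, provided that $f$ and $g$
do not both have order two. The answer involves periods. For an
entire function $h$ and a subgroup $\Gamma\subset\C^n$, put
\[
\Gamma(h)=\{\gamma\in\C^n:h(\cdot+\gamma)=h\},\qquad
\Gamma^\circ=\{b\in\C^n:b\cdot\bar\gamma\in2\pi i\Z
\text{ for all }\gamma\in\Gamma\}.
\]
We also write $\ell_p(z)=z\cdot\bar p$. Our first theorem describes
the bounded products.

\begin{theorem}\label{T1.1}
Let $f,g\in\F^2$, and suppose that at least one of them has order
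less than two. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\HH$ is bounded on $\F^2$.
\item $B_{f,g}$ is bounded on $\C^n$.
\item There are an integer $0\le m\le2n$, nonzero vectors
$a_1,\ldots,a_m\in\C^n$, nonzero scalars $\alpha_j,\beta_j$, vectors
$p,q\in\C^n$, and entire functions $f_0,g_0$ such that
\begin{equation}\label{eq:decomposition}
f=f_0+\ell_p+\sum_{j=1}^m\alpha_jK_{a_j},\qquad
g=g_0+\ell_q+\sum_{j=1}^m\beta_jK_{-a_j},
\end{equation}
and
\begin{enumerate}[label=\textup{(\alph*)}]
\item $a_j\cdot\bar a_k\in2\pi i\Z$ for $j\ne k$, and
$p\cdot\bar a_j=q\cdot\bar a_j=0$ for all $j$;
\item $\{a_1,\ldots,a_m\}\cup\C q\subset\Gamma(f_0)$ and
$\{a_1,\ldots,a_m\}\cup\C p\subset\Gamma(g_0)$;
\item $\Gamma(g_0)^\circ\subset\Gamma(f_0)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The value $m=2n$ occurs: take for the $a_j$ the standard basis vectors
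and their multiples by $2\pi i$. The second theorem identifies the
operator and settles compactness.

\begin{theorem}\label{T1.2}
Let $f,g$ satisfy the hypothesis and the equivalent conditions of
Theorem~\ref{T1.1}. Then
\begin{equation}\label{eq:weyl-sum}
\HH=(q\cdot\bar p)\,I
-2\sum_{j=1}^m\alpha_j\bar\beta_j\sinh\bigl(|a_j|^2/2\bigr)W_{a_j}.
\end{equation}
This operator is normal, and its norm and essential norm both equal
\begin{equation}\label{eq:norm}
|q\cdot\bar p|+2\sum_{j=1}^m|\alpha_j\beta_j|
\sinh\bigl(|a_j|^2/2\bigr).
\end{equation}
In particular, $\HH$ is compact only if it is zero, and this happens
exactly when $\Gamma(g)^\circ\subset\Gamma(f)$.
\end{theorem}

In one variable the list is short.

\begin{corollary}\label{C1.3}
Let $n=1$, and let $f,g\in\F^2$, at least one of them having order
less than two. Then $\HH$ is bounded if and only if, after adding
constants to $f$ and $g$ and possibly interchanging them, one of the
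following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $g$ is constant, or $f$ and $g$ have periods $a$ and $b$,
respectively, with $a\bar b=2\pi i$.
\item $f$ and $g$ are linear.
\item $f=f_0+\alpha K_a$ and $g=\beta K_{-a}$, where $f_0$ has the
period $a\ne0$.
\item $f=\alpha_1K_{a_1}+\alpha_2K_{a_2}$ and
$g=\beta_1K_{-a_1}+\beta_2K_{-a_2}$, where $a_1\bar a_2\in2\pi i\Z$.
\end{enumerate}
\end{corollary}

The main step is to show that a bounded $B_{f,g}$ is a trigonometric
polynomial. We take two copies of the polarization of $f\bar g$, and
apply one heat difference operator for each of the four ways of
pairing a copy of $f$ with a copy of $\bar g$. The result is
symmetric in the two copies of $\bar g$. We then run the heat flow in
the difference of the variables. The symmetry reverses time, so the
flow is controlled in both time directions and must be a polynomial
in time. This forces distinct frequencies of $B_{f,g}$ to be
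orthogonal in $\R^{2n}$.

Several ingredients have precedents. Heat series for the Berezin
transform were used in \cite{BCK}. Passing to tensor powers to
exploit a rank condition is the idea of Luecking~\cite{Luecking}.
Lin, Lu, Yang and Zu~\cite{LLYZ} exclude cancellation in sums of
weighted composition operators by forming a product over all pairs of
indices and then separating a mean from differences, so that a growth
theorem for entire functions applies. The time reversal is a Fourier
counterpart of Kallin's separation of two sets by a
polynomial~\cite{Kallin}. To recover the symbols we use the $L^2$
theorems of H\"ormander and Skoda, in the spirit of the slowly
decreasing ideals of Berenstein and Taylor~\cite{BT}.

Finite sums of Hankel products arise from commutators. Indeed, for
entire $f_1,f_2,g_1,g_2$ of exponential type,
\begin{equation}\label{eq:commutator}
[T_{f_1+\bar g_1},T_{f_2+\bar g_2}]
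=H_{\bar f_2}^*H_{\bar g_1}-H_{\bar f_1}^*H_{\bar g_2};
\end{equation}
see \cite[Section~2.5]{BCK}. The vanishing of this commutator for
$n=1$ was studied in \cite{BCK}, and Qin, Liu and Huang~\cite{QLH1}
recently corrected the classification given there. The same
authors~\cite{QLH2} proved Brown--Halmos theorems on Fock--Sobolev
spaces of positive order, where the cancellation described above does
not occur. Our last theorem deals with bounded and compact sums on
$\F^2$.

\begin{theorem}\label{T1.4}
Let $f_l,g_l$, $1\le l\le N$, be entire functions of exponential type
on $\C^n$, and let
\[
S=\sum_{l=1}^NH_{\bar f_l}^*H_{\bar g_l}.
\]
Then $S$ is bounded if and only if its Berezin transform is bounded,
and in that case $S$ is a finite linear combination of Weyl
operators. If $S$ is compact, then $S=0$. In particular, the
commutator \eqref{eq:commutator} is compact only if it vanishes.
\end{theorem}

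The growth hypothesis cannot be dropped from Theorem~\ref{T1.1}. Let
$f(z)=e^{c\,z\cdot z}$ and $g(z)=e^{-c\,z\cdot z}$, where $0<c<1/2$
may be arbitrarily small. Then $|f\bar g|=1$, so $T_{f\bar g}$ is
bounded and $|B_{f,g}|\le2$. But $T_fT_{\bar g}$ is unbounded by
\cite{CPZ}, and hence so is $\HH$. Thus (ii) does not imply (i) when
both symbols have order two. We do not know whether (i) and (iii)
remain equivalent for such pairs.

Section~\ref{sec:preliminaries} collects the tools we need, and
Section~\ref{sec:zero} identifies the zero products.
Theorem~\ref{T1.1} is proved in Section~\ref{sec:boundedness}.
Section~\ref{sec:compactness} contains the proofs of
Theorem~\ref{T1.2} and Corollary~\ref{C1.3}, and
Section~\ref{sec:sums} treats finite sums.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Differential operators of infinite order}

Let $\A_s=\A_s(\C^n)$ be the algebra of entire functions satisfying
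$|h(z)|\le Ce^{C|z|^s}$ for some $C$. Thus $\F^2\subset\A_2$.
Throughout, we fix $1\le\rho<2$ and put
\[
\theta=\frac1\rho-\frac12>0,\qquad
\|h\|_A=\sup_\xi|h(\xi)|e^{-A|\xi|^\rho}\quad(A>0).
\]
For $h\in\A_s$ and a multi-index $\kappa$ of length $k$, Cauchy's
estimate on a polydisc of radius $k^{1/s}$ gives
\begin{equation}\label{eq:cauchy}
|\partial^\kappa h(z)|\le\kappa!\,C^{k+1}k^{-k/s}e^{C|z|^s}.
\end{equation}
Let $h=\sum h_\kappa\xi^\kappa\in\A_\rho$ and $f\in\A_2$. By
\eqref{eq:cauchy},
$|h_\kappa\partial^\kappa f(z)|\le C^{k+1}k^{-\theta k}e^{C|z|^2}$.
Hence $h(\partial)f=\sum h_\kappa\partial^\kappa f$ belongs to
$\A_2$, and
\begin{equation}\label{eq:calculus}
|h(\partial)f(z)|\le C_{A,f,z}\|h\|_A,\qquad
(h_1h_2)(\partial)f=h_1(\partial)h_2(\partial)f.
\end{equation}
The second identity is a rearrangement of a double series, which
converges absolutely because $(k+l)^{k+l}\le2^{k+l}k^kl^l$. Note also
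that $h(\partial)K_a=h(\bar a)K_a$ and
$e^{b\cdot\partial}f=f(\cdot+b)$.

For $f\in\A_2$ and $g\in\A_\rho$, put
$G(y)=\overline{g(\bar y)}$ and $\Phi_y(\xi)=G(y+\xi)-G(y)$, and define
\begin{equation}\label{eq:sigma}
\sigma_{f,g}(z,y)=\Phi_y(\partial)f(z)
=\sum_{\kappa\ne0}\frac{\partial^\kappa f(z)\,\partial^\kappa G(y)}{\kappa!}
=\bigl(e^{\partial_z\cdot\partial_y}-1\bigr)\bigl[f(z)G(y)\bigr].
\end{equation}
This entire function is linear in $f$ and conjugate linear in $g$. If
$f\in\F^2$, then
\begin{equation}\label{eq:kernel}
\ip{\HH K_w}{K_z}=K_w(z)\,\sigma_{f,g}(z,\bar w),\qquad
B_{f,g}(z)=\sigma_{f,g}(z,\bar z).
\end{equation}
Indeed, if $g$ is a polynomial, differentiating the reproducing
formula shows that the integral in \eqref{eq:definition} equals
$G(\partial)(fK_w)(z)=K_w(z)G(\bar w+\partial)f(z)$. A general
$g\in\A_\rho$ is the limit of its Taylor polynomials in some norm
$\|\cdot\|_A$, and both sides pass to the limit.

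With $\partial_q=q\cdot\partial$, we record the special cases
\begin{equation}\label{eq:special}
\begin{aligned}
\sigma_{f,K_b}(z,\bar w)&=\bigl(f(z+b)-f(z)\bigr)\overline{K_b(w)},
&\qquad\sigma_{f,\ell_q}(z,\bar w)&=\partial_qf(z),\\
\sigma_{K_a,g}(z,\bar w)&=K_a(z)\,\overline{g(w+a)-g(w)},
&\sigma_{\ell_p,g}(z,\bar w)&=\overline{\partial_pg(w)}.
\end{aligned}
\end{equation}
The formula for a Weyl operator that corresponds to \eqref{eq:kernel} is
\begin{equation}\label{eq:weyl-kernel}
\ip{W_aK_w}{K_z}=K_w(z)\,e^{-|a|^2/2}e^{z\cdot\bar a-\bar w\cdot a}.
\end{equation}

\subsection{Heat flows}

Let $L\ge1$, and let $\bz=(z_1,\ldots,z_L)$, $\by$ and $\ba$ denote
points of $(\C^n)^L$. Let $\E_L$ be the space of entire functions with
$|U(\bz,\by)|\le C\exp(C|\bz|^2+C|\by|^\rho)$ for some $C$. For a
complex $L\times L$ matrix $M$, put
\[
\Delta_{ij}=\partial_{z_i}\cdot\partial_{y_j},\qquad
\Delta_M=\sum_{i,j}M_{ij}\Delta_{ij},\qquad
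Q_M(\ba)=\sum_{i,j}M_{ij}\,\bar a_i\cdot a_j.
\]
We normalize the Fourier transform of a bounded function of $\bz$ so
that the character $e^{\bz\cdot\bar\ba-\bar\bz\cdot\ba}$ has transform
$\delta_{\ba}$.

\begin{lemma}\label{lem:flow}
Let $U\in\E_L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series $e^{\Delta_M}U=\sum_k\Delta_M^kU/k!$ defines an
entire function of $(M,\bz,\by)$, and
\[
|e^{\Delta_M}U(\bz,\by)|
\le C\exp\bigl(C\|M\|^{1/\theta}+C|\bz|^2+C|\by|^\rho\bigr).
\]
Moreover, $e^{\Delta_M}e^{\Delta_{M'}}U=e^{\Delta_{M+M'}}U$.
\item Suppose that $U(\bz,\bar\bz)$ is bounded, with Fourier transform
$\nu$. If $M+M^*$ is positive definite, then
\begin{equation}\label{eq:fourier}
e^{\Delta_M}U(\bz,\by)
=\nu\bigl(e^{-Q_M(\ba)+\bz\cdot\bar\ba-\by\cdot\ba}\bigr),
\end{equation}
where the tempered distribution $\nu$ acts in the variable $\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
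\emph{(i)}
Cauchy's estimate with radii $k^{1/2}$ in $\bz$ and $k^{1/\rho}$ in
$\by$ gives
\[
\frac{|\Delta_M^kU(\bz,\by)|}{k!}
\le C\,(C\|M\|)^kk^{-\theta k}\exp\bigl(C|\bz|^2+C|\by|^\rho\bigr).
\]
Summation proves the convergence and the bound. Differentiating
$e^{\Delta_M}U$ with respect to $M_{ij}$ has the same effect as
applying $\Delta_{ij}$. The last identity is therefore Taylor's
formula at $M'$.

\emph{(ii)}
First let $M$ be Hermitian and positive definite. Let $\xi$ be the
centered complex Gaussian vector in $(\C^n)^L$ with
\[
\mathbb E\,e^{\mathbf s\cdot\xi+\mathbf t\cdot\bar\xi}
=\exp\Bigl(\sum_{i,j}M_{ij}\,s_i\cdot t_j\Bigr).
\]
Then $\mathbb E\,P(\bz+\xi,\bar\bz+\bar\xi)=e^{\Delta_M}P(\bz,\bar\bz)$
for every polynomial $P$. The Taylor polynomials of $U$ at
$(\bz,\bar\bz)$, evaluated at $(\bz+\xi,\bar\bz+\bar\xi)$, are
dominated by $C_{\bz}e^{C|\xi|^2}$ with $C$ independent of $\bz$. So
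the same identity holds for $U$ when $\|M\|$ is small. It expresses
$e^{\Delta_M}U(\bz,\bar\bz)$ as the convolution of $U(\bz,\bar\bz)$
with a Gaussian, and this convolution multiplies $\nu$ by $e^{-Q_M}$.

Thus \eqref{eq:fourier} holds for small positive definite $M$ and
$\by=\bar\bz$. These points form an open subset of a maximal totally
real subspace. Both sides of \eqref{eq:fourier} are holomorphic in
$(M,\bz,\by)$ on the convex domain where $M+M^*$ is positive definite,
so they agree there.
\end{proof}

\subsection{Period groups}

The following description is classical. We include the short proof.

\begin{lemma}\label{lem:periods}
Let $h$ be entire on $\C^n$. There are a basis $e_1,\ldots,e_n$ of
$\C^n$ and integers $0\le r\le d\le n$ such that
\begin{equation}\label{eq:periods}
\Gamma(h)=\sum_{j\le r}\Z e_j+\sum_{j>d}\C e_j,\qquad
\Gamma(h)^\circ=\sum_{j\le r}\Z e_j^*+\sum_{r<j\le d}\C e_j^*,
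\end{equation}
where $e_j^*\cdot\bar e_k=2\pi i\delta_{jk}$. In particular,
$\Gamma(h)^{\circ\circ}=\Gamma(h)$, and the condition
$\Gamma(g)^\circ\subset\Gamma(f)$ is symmetric in $f$ and $g$.
\end{lemma}

\begin{proof}
As a closed subgroup of $\R^{2n}$, $\Gamma(h)$ has the form
$V+\Z e_1+\cdots+\Z e_r$, where $V$ is a real subspace and the $e_j$
are independent over $\R$ modulo $V$. Since
$V=\{v:\partial_vh=0\}$, it is a complex subspace. Let $X$ be the real
span of $\Gamma(h)$. The group $X/\Gamma(h)$ is compact, so $h$ is
bounded on each translate of $X$. Liouville's theorem gives
$X\cap iX=V$. Hence $e_1,\ldots,e_r$ are independent over $\C$ modulo
$V$. This proves the first formula, and the other assertions follow
from it.
\end{proof}

\subsection{Weighted \texorpdfstring{$L^2$}{L2} estimates}

Let $\psi$ be plurisubharmonic on $\C^d$. H\"ormander's theorem
\cite[Theorem~4.4.2]{Hormander} states that, for every
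$\bar\partial$-closed $(0,1)$-form $\eta$ for which the right side
below is finite, there is a solution of $\bar\partial v=\eta$ with
\begin{equation}\label{eq:hormander}
\int|v|^2e^{-\psi}(1+|\xi|^2)^{-2}\,dV\le\int|\eta|^2e^{-\psi}\,dV.
\end{equation}
Next, let $(\phi_\kappa)$ be a finite or countable family of entire
functions such that $|\phi|^2=\sum|\phi_\kappa|^2$ converges locally
uniformly. Skoda's theorem \cite[Th\'eor\`eme~1]{Skoda}, with his
parameters chosen so that $\alpha q=d+1$, states that every entire $h$
with $\int|h|^2|\phi|^{-2d-4}e^{-\psi}\,dV<\infty$ can be written as
\begin{equation}\label{eq:skoda}
h=\sum_\kappa h_\kappa\phi_\kappa,\qquad
\sum_\kappa\int|h_\kappa|^2|\phi|^{-2d-2}e^{-\psi}\,dV<\infty,
\end{equation}
with entire functions $h_\kappa$.

\section{Zero products}\label{sec:zero}

To pass from $\sigma_{f,g}$ back to the symbols, we need to know when
$\sigma_{f,g}$ vanishes. This is a division problem for the functions
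$\Phi_y$.

\begin{lemma}\label{lem:division}
Let $G\in\A_\rho(\C^d)$, $d\ge1$, have a discrete period group
$\Gamma$, and put
\[
\phi_\kappa(\xi)=\frac{3^{|\kappa|}}{\kappa!}
\bigl(\partial^\kappa G(\xi)-\partial^\kappa G(0)\bigr).
\]
Let $\mu$ be a linear functional on $\A_\rho(\C^d)$ such that
$|\mu(h)|\le C_A\|h\|_A$ for every $A$, and $\mu(h\phi_\kappa)=0$ for
all $h$ and $\kappa$. Then $\mu(h)=0$ for every $\Gamma$-periodic
$h\in\A_\rho(\C^d)$ with $h(0)=0$.
\end{lemma}

\begin{proof}
We have $G(y+\xi)-G(y)=\sum_\kappa\phi_\kappa(\xi)(y/3)^\kappa$.
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:phi-bounds}
|\phi(\xi)|\le Ce^{C|\xi|^\rho},\qquad
\sup_{|y|\le2}|G(y+\xi)-G(y)|\le C_0|\phi(\xi)|.
\end{equation}
The series $|\phi|^2$ converges locally uniformly, and its zero set is
$\Gamma$.

\emph{The set where $|\phi|$ is small.}
Choose $0<\delta<1/4$ such that every nonzero element of $\Gamma$ has
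length greater than $4\delta$. By compactness,
\[
c=\min_{\delta\le|x|\le4\delta}\ \sup_{|y|\le1}|G(y+x)-G(y)|>0.
\]
Let $\varepsilon=c/(3C_0)$ and $E=\{|\phi|\le\varepsilon\}$. Suppose
that $\xi,\xi'\in E$ and that $x=\xi-\xi'$ satisfies $|x|\le4\delta$.
For $|y|\le1$, \eqref{eq:phi-bounds} gives
\[
|G(y+x)-G(y)|
\le|G(y+x)-G(y+x+\xi')|+|G(y+\xi)-G(y)|\le\frac{2c}3.
\]
Hence $|x|<\delta$. Let $\{\xi_j\}$ be a maximal subset of $E$ that
contains $\Gamma$ and has mutual distances greater than $4\delta$.
Then the balls $B(\xi_j,\delta)$ cover $E$, and the balls
$B(\xi_j,2\delta)$ are disjoint.

Fix $\chi\in C_c^\infty(B(0,2\delta))$ with $\chi=1$ on $B(0,\delta)$,
and put
\[
\chi_R(\xi)=\sum_{|\xi_j|>R}\chi(\xi-\xi_j).
\]
The functions $\chi_R$ and $\bar\partial\chi_R$ are uniformly bounded
and vanish for $|\xi|<R-1$. Also, $|\phi|>\varepsilon$ wherever
$\bar\partial\chi_R\ne0$.

\emph{The zeros of $\phi$.}
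If all the differentials $d\phi_\kappa(0)$ annihilate a vector $v$,
then $\partial_vG=0$, and so $v=0$ because $\Gamma$ is discrete. Thus
some $d$ of the $\phi_\kappa$ are local coordinates at $0$. Let $h$ be
as in the statement. Subtract from $h$ its Taylor polynomial of degree
$d+1$ in these coordinates. This is a polynomial in the $\phi_\kappa$
without constant term, so it is $\Gamma$-periodic and annihilated by
$\mu$. We may therefore assume that $|h|/|\phi|^{d+2}$ is bounded near
$0$. By periodicity, it is then locally bounded on $\C^d$.

\emph{Approximation.}
Choose $A$ such that $\int|h|^2e^{-A|\xi|^\rho}dV<\infty$, and put
$\psi=A|\xi|^\rho+2\log(1+|\xi|^2)$. Apply \eqref{eq:hormander} with
the plurisubharmonic weight $A|\xi|^\rho+(2d+4)\log|\phi|$. We obtain
$v_R$ with $\bar\partial v_R=h\,\bar\partial\chi_R$ and
\begin{equation}\label{eq:vR}
\int|v_R|^2|\phi|^{-2d-4}e^{-\psi}\,dV
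\le C\int_{|\xi|\ge R-1}|h|^2e^{-A|\xi|^\rho}\,dV
\longrightarrow0\qquad(R\to\infty).
\end{equation}
The function $r_R=\chi_Rh-v_R$ is entire. By \eqref{eq:phi-bounds} and
\eqref{eq:vR}, $\int|r_R|^2e^{-A_1|\xi|^\rho}dV\to0$ for some fixed
$A_1$. The mean value inequality on unit balls gives
$\|r_R\|_{A_2}\to0$ for some fixed $A_2$. Hence $\mu(r_R)\to0$.

On the other hand, $h-r_R=(1-\chi_R)h+v_R$. Outside a bounded set,
$|\phi|>\varepsilon$ wherever $\chi_R\ne1$. Since $|h|/|\phi|^{d+2}$
is locally bounded, it follows that
\[
\int|h-r_R|^2|\phi|^{-2d-4}e^{-\psi}\,dV<\infty.
\]
By \eqref{eq:skoda} and \eqref{eq:phi-bounds}, we can write
$h-r_R=\sum h_\kappa\phi_\kappa$ with
$\sum\int|h_\kappa|^2e^{-A_3|\xi|^\rho}dV<\infty$. The mean value and
Cauchy--Schwarz inequalities show that $h_\kappa\in\A_\rho$ and that
the series converges in some norm $\|\cdot\|_{A_4}$. Thus
$\mu(h-r_R)=0$ for every $R$, and $\mu(h)=0$.
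\end{proof}

\begin{lemma}\label{lem:zero}
Let $f\in\A_2$ and $g\in\A_\rho$. Then $\sigma_{f,g}=0$ if and only if
$\Gamma(g)^\circ\subset\Gamma(f)$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_{f,g}=0$. After a unitary change of variables,
the largest subspace in $\Gamma(g)$ is $\{0\}\times\C^{n-d}$. If
$d=0$, then $\Gamma(g)^\circ=\{0\}$ and the inclusion is trivial.
Otherwise, we regard $G$ as a function on $\C^d$. Its period group is
discrete and consists of the complex conjugates of the periods of $g$
in $\C^d$.

Fix $z$, and let $\mu(h)=h(\partial)f(z)$ for $h\in\A_\rho(\C^d)$,
with differentiation in the first $d$ variables. The function
$\phi_\kappa(\partial)f$ is a multiple of
$\partial_y^\kappa\sigma_{f,g}(\cdot,0)$, so it vanishes. By
\eqref{eq:calculus}, $\mu$ satisfies the hypotheses of
Lemma~\ref{lem:division}. If $b\in\Gamma(g)^\circ$, then
$b\in\C^d\times\{0\}$, and $h(\xi)=e^{b\cdot\xi}-1$ is invariant under
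the periods of $G$. Therefore $f(z+b)-f(z)=\mu(h)=0$.

Conversely, suppose that $\Gamma(g)^\circ\subset\Gamma(f)$. Use the
basis \eqref{eq:periods} for $g$, and write $z=\sum t_je_j$, so that
$\ell_{e_j^*}(z)=-2\pi it_j$. Then $g$ is a holomorphic function of
\[
\bigl(K_{e_1^*},\ldots,K_{e_r^*},\ell_{e_{r+1}^*},\ldots,\ell_{e_d^*}\bigr)
\in(\C\setminus\{0\})^r\times\C^{d-r}.
\]
The Fej\'er means of its Laurent series are averages of $g$ over the
maps $t_j\mapsto t_j+s_j$ for $j\le r$ and
$t_j\mapsto e^{2\pi is_j}t_j$ for $r<j\le d$, where $s\in[0,1]^d$.
They are bounded in some norm $\|\cdot\|_A$ and converge to $g$
locally uniformly, hence also in $\|\cdot\|_{A+1}$. By
\eqref{eq:calculus}, it is enough to treat a Laurent monomial
\[
g=K_b\prod_{r<j\le d}\ell_{e_j^*}^{\,k_j},
\qquad b\in\sum_{j\le r}\Z e_j^*.
\]
Here $f(\cdot+b)=f$, and $\partial_{e_j^*}f=0$ for $r<j\le d$. Hence
\[
G(y+\partial)f
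=e^{y\cdot b}\prod_{r<j\le d}
\bigl(y\cdot e_j^*+\partial_{e_j^*}\bigr)^{k_j}f(\cdot+b)=G(y)f,
\]
that is, $\sigma_{f,g}=0$.
\end{proof}

\section{Boundedness}\label{sec:boundedness}

\begin{lemma}\label{lem:spectrum}
Let $f\in\A_2$ and $g\in\A_\rho$, and suppose that
$\sigma_{f,g}(z,\bar z)$ is bounded. Then
\begin{equation}\label{eq:trig}
\sigma_{f,g}(z,y)=c_0+\sum_{j=1}^mc_jK_{a_j}(z)e^{-y\cdot a_j},
\end{equation}
where $0\le m\le2n$, the vectors $a_1,\ldots,a_m$ and the scalars
$c_1,\ldots,c_m$ are nonzero, and $a_j\cdot\bar a_k\in2\pi i\Z$ for
$j\ne k$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{f,g}$, and let $\nu$ be the Fourier transform of
$\sigma(z,\bar z)$. We work in $\E_2$, where the operators
$e^{\Delta_M}$ commute by Lemma~\ref{lem:flow}(i). Put
\[
U=f(z_1)f(z_2)G(y_1)G(y_2),\qquad
\Theta=\prod_{i,j=1}^2\bigl(e^{\Delta_{ij}}-1\bigr)U.
\]
By \eqref{eq:sigma},
\begin{equation}\label{eq:theta}
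\Theta=\bigl(e^{\Delta_{12}}-1\bigr)\bigl(e^{\Delta_{21}}-1\bigr)\Sigma,
\qquad\Sigma=\sigma(z_1,y_1)\sigma(z_2,y_2).
\end{equation}
The function $\Sigma(\bz,\bar\bz)$ is bounded, with Fourier transform
$\nu\otimes\nu$. Define
\[
D_\pm=(\partial_{z_1}\pm\partial_{z_2})\cdot(\partial_{y_1}\pm\partial_{y_2}),
\qquad
\Lambda_t=e^{D_++tD_-}\Theta\quad(t\in\C).
\]
Interchanging $y_1$ and $y_2$ fixes $U$ and permutes the four
operators $\Delta_{ij}$, so it fixes $\Theta$. It also fixes $D_+$ and
changes the sign of $D_-$. Hence
\begin{equation}\label{eq:reversal}
\Lambda_{-t}(z_1,z_2,y_1,y_2)=\Lambda_t(z_1,z_2,y_2,y_1).
\end{equation}

By \eqref{eq:theta}, $\Lambda_t$ is a signed sum of four functions
$e^{\Delta_M}\Sigma$, for which
\[
Q_M(\ba)=|a_1+a_2|^2+t|a_1-a_2|^2
+\epsilon_1\,\bar a_1\cdot a_2+\epsilon_2\,a_1\cdot\bar a_2,
\qquad\epsilon_1,\epsilon_2\in\{0,1\}.
\]
If $\re t\ge1$, the parallelogram identity gives
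$\re Q_M(\ba)\ge2|\ba|^2-2|a_1||a_2|\ge|\ba|^2$. For such $t$,
Lemma~\ref{lem:flow}(ii) yields
\begin{equation}\label{eq:lambda}
\Lambda_t(\bz,\by)=(\nu\otimes\nu)\Bigl(
\bigl|e^{-a_1\cdot\bar a_2}-1\bigr|^2
e^{-|a_1+a_2|^2-t|a_1-a_2|^2}\,e^{\bz\cdot\bar\ba-\by\cdot\ba}\Bigr).
\end{equation}
The tempered distribution $\nu\otimes\nu$ is bounded by a Schwartz
seminorm involving derivatives up to some order $k$. Consequently,
\begin{equation}\label{eq:polynomial-bound}
|\Lambda_t(\bz,\by)|\le C_{\bz,\by}(1+|t|)^k
\end{equation}
for $\re t\ge1$, with $k$ independent of $\bz$ and $\by$. By
\eqref{eq:reversal}, the same bound holds for $\re t\le-1$.

Fix $\bz$ and $\by$. By Lemma~\ref{lem:flow}(i),
$t\mapsto\Lambda_t(\bz,\by)$ is entire and of finite order. The
Phragm\'en--Lindel\"of theorem, applied to
$(t+2)^{-k}\Lambda_t(\bz,\by)$ in the strip $|\re t|\le1$, extends
\eqref{eq:polynomial-bound} to all $t$. Thus $\Lambda_t(\bz,\by)$ is a
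polynomial in $t$ of degree at most $k$.

Now differentiate \eqref{eq:lambda} $k+1$ times at $t=2$, and take
$\by=\bar\bz$. By the injectivity of the Fourier transform,
$\Omega\,(\nu\otimes\nu)=0$, where $\Omega$ is the Schwartz function
\[
\Omega(\ba)=|a_1-a_2|^{2k+2}\bigl|e^{-a_1\cdot\bar a_2}-1\bigr|^2
e^{-|a_1+a_2|^2-2|a_1-a_2|^2}.
\]
So $\Omega$ vanishes on $\supp\nu\times\supp\nu$. This means that
$a\cdot\bar a'\in2\pi i\Z$ for any two distinct points
$a,a'\in\supp\nu$. In particular, the nonzero points of $\supp\nu$ are
pairwise orthogonal in $\R^{2n}$, and there are at most $2n$ of them.

Since $\nu$ has finite support, $\sigma(z,\bar z)$ is a finite sum of
distinct characters with polynomial coefficients. Each term is the
convolution of $\sigma(z,\bar z)$ with a suitable Schwartz function,
so it is bounded and its coefficient is constant. This proves
\eqref{eq:trig} for $y=\bar z$, and hence for all $z$ and $y$.
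\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Interchanging $f$ and $g$ replaces the form \eqref{eq:definition} by
its adjoint. By Lemma~\ref{lem:periods}, it also preserves (iii), with
$-a_j$ in place of $a_j$. We may therefore assume that $g\in\A_\rho$
for some $1\le\rho<2$. Clearly (i) implies (ii).

\emph{(iii) implies (i).}
We have $f_0\in\A_2$ and $g_0\in\A_\rho$. Expand $\sigma_{f,g}$ by
means of \eqref{eq:decomposition}. The term $\sigma_{f_0,g_0}$ vanishes
by (c) and Lemma~\ref{lem:zero}. By \eqref{eq:special} and (b), so does
every other term containing $f_0$ or $g_0$. By \eqref{eq:special} and
(a), the only terms left come from the pairs $(\ell_p,\ell_q)$ and
$(K_{a_j},K_{-a_j})$. Thus
\begin{equation}\label{eq:sigma-final}
\sigma_{f,g}(z,y)=q\cdot\bar p
+\sum_{j=1}^m\alpha_j\bar\beta_j\bigl(e^{-|a_j|^2}-1\bigr)
e^{z\cdot\bar a_j-y\cdot a_j}.
\end{equation}
By \eqref{eq:kernel} and \eqref{eq:weyl-kernel}, $\HH$ is a finite
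linear combination of Weyl operators, and so it is bounded.

\emph{(ii) implies (iii).}
By Lemma~\ref{lem:spectrum}, $\sigma=\sigma_{f,g}$ has the form
\eqref{eq:trig}. We first extract the exponential terms. By
\eqref{eq:calculus},
\[
\Phi_y(\partial)\sigma(\cdot,0)=(\Phi_y\Phi_0)(\partial)f
=\Phi_0(\partial)\sigma(\cdot,y).
\]
The functions $1,K_{a_1},\ldots,K_{a_m}$ are linearly independent.
Comparing coefficients gives $\Phi_y(\bar a_j)=\tau_je^{-y\cdot a_j}$,
where $\tau_j=\Phi_0(\bar a_j)$. Equivalently,
\begin{equation}\label{eq:difference}
g(\cdot+a_j)-g=\bar\tau_jK_{-a_j}\qquad(1\le j\le m).
\end{equation}
If $\tau_j=0$, then $G$ has the period $\bar a_j$, and so does
$\sigma(z,\cdot)$. The coefficient of $K_{a_j}$ in \eqref{eq:trig} then
gives $e^{-|a_j|^2}=1$, which is impossible. Hence $\tau_j\ne0$, and we
may put
\[
\alpha_j=\frac{c_j}{\tau_j},\qquad
\beta_j=\frac{\bar\tau_j}{e^{-|a_j|^2}-1},\qquad
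f_1=f-\sum_{j=1}^m\alpha_jK_{a_j},\qquad
g_1=g-\sum_{j=1}^m\beta_jK_{-a_j}.
\]
By \eqref{eq:special} and \eqref{eq:difference}, $\sigma_{f_1,g}=c_0$.
Since $K_{-a_k}$ has the period $a_j$ for $k\ne j$,
\eqref{eq:difference} shows that $a_j\in\Gamma(g_1)$. It also shows
that every period of $g$ is a period of $K_{-a_j}$. Therefore
\begin{equation}\label{eq:inclusions}
a_1,\ldots,a_m\in\Gamma(g)^\circ,\qquad
\Gamma(g)\cup\{a_1,\ldots,a_m\}\subset\Gamma(g_1).
\end{equation}

If $c_0=0$, take $p=q=0$, $f_0=f_1$ and $g_0=g_1$. By
Lemma~\ref{lem:zero}, $\Gamma(g)^\circ\subset\Gamma(f_0)$. Together
with \eqref{eq:inclusions}, this gives (a), (b) and (c).

Suppose now that $c_0\ne0$. Differentiating $\sigma_{f_1,g}=c_0$ in $z$
and applying Lemma~\ref{lem:zero}, we see that the first derivatives of
$f_1$ are $\Gamma(g)^\circ$-periodic. So $f_1(z+b)-f_1(z)$ is
independent of $z$ for each $b\in\Gamma(g)^\circ$. As a function of
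$b$, it is additive, and it is holomorphic on the complex subspace
contained in $\Gamma(g)^\circ$. By \eqref{eq:periods}, it is the
restriction of some $\ell_p$. Put $f_0=f_1-\ell_p$. Then
\begin{equation}\label{eq:f0}
\Gamma(g)^\circ\subset\Gamma(f_0).
\end{equation}
Lemma~\ref{lem:zero} gives $\sigma_{f_0,g}=0$. Hence
$\sigma_{\ell_p,g}=c_0$, that is, $\partial_pg=\bar c_0$. Applying
$\partial_p$ to \eqref{eq:difference}, we obtain $p\cdot\bar a_j=0$.
Thus $\partial_pg_1=\bar c_0$ as well.

Let $X$ be the real span of $\Gamma(g_1)$. For $x\in X$, the derivative
$\partial_xg_1$ has mean zero over the torus $X/\Gamma(g_1)$. By complex
linearity, the same holds for $x\in X+iX$. Since $c_0\ne0$, it follows
that $p\notin X+iX$. So there is a vector $q$ orthogonal to $X+iX$ with
$p\cdot\bar q=\bar c_0$. Put $g_0=g_1-\ell_q$. Then
\[
\Gamma(g_1)\cup\C p\subset\Gamma(g_0),\qquad
q\cdot\bar a_j=0,\qquad\C q\subset\Gamma(g)^\circ.
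\]
These relations, \eqref{eq:inclusions} and \eqref{eq:f0} give (a) and
(b). Finally, $\Gamma(g)\subset\Gamma(g_0)$, so
$\Gamma(g_0)^\circ\subset\Gamma(g)^\circ\subset\Gamma(f_0)$. This is
(c).
\end{proof}

\section{Compactness}\label{sec:compactness}

The essential norm of an operator is its distance to the compact
operators. We use two standard facts about Weyl operators:
$W_b\to0$ weakly as $|b|\to\infty$, and
\begin{equation}\label{eq:weyl-relation}
W_b^*W_aW_b=e^{-2i\im(a\cdot\bar b)}W_a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Write $S=\HH$. If $g$ has order less than two, \eqref{eq:weyl-sum}
follows from \eqref{eq:sigma-final}, \eqref{eq:kernel} and
\eqref{eq:weyl-kernel}. Otherwise, apply this to
$H_{\bar g}^*H_{\bar f}$ and take adjoints, using $W_a^*=W_{-a}$.

By (a) and \eqref{eq:weyl-relation}, the unitaries
$W_{a_1},\ldots,W_{a_m}$ commute. Hence $S$ is normal. If $m\ge1$,
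their joint spectrum is a nonempty subset of the torus $\mathbb T^m$.
By \eqref{eq:weyl-relation}, it is invariant under multiplication by
\[
\bigl(e^{-2i\im(a_j\cdot\bar b)}\bigr)_{j=1}^m,\qquad b\in\C^n.
\]
The $a_j$ are independent over $\R$, so these points fill
$\mathbb T^m$. The joint spectrum is therefore all of $\mathbb T^m$.
Thus $\|S\|$ is the sum of the moduli of the coefficients in
\eqref{eq:weyl-sum}, which is \eqref{eq:norm}. For $m=0$ this is
obvious.

Choose $b\ne0$ with $\im(a_j\cdot\bar b)\in\pi\Z$ for all $j$. Then
$W_{kb}$ commutes with $S$ for every integer $k$. If $K$ is compact and
$h$ is a unit vector, then $KW_{kb}h\to0$, and so
\[
\|S-K\|\ge\lim_{k\to\infty}\|(S-K)W_{kb}h\|=\|Sh\|.
\]
Hence the essential norm of $S$ equals $\|S\|$, and $S$ is compact only
if $S=0$. The last assertion follows from \eqref{eq:kernel},
Lemma~\ref{lem:zero} and the symmetry noted in Lemma~\ref{lem:periods}.
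\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
A period group in $\C$ is $\{0\}$, $\Z b$ with $b\ne0$, or $\C$. The
corresponding groups $\Gamma^\circ$ are $\C$, $\Z(2\pi i/\bar b)$ and
$\{0\}$. By Lemma~\ref{lem:zero}, case (1) describes the zero products.
In cases (2)--(4), \eqref{eq:special} and \eqref{eq:weyl-kernel} show
that the product is a linear combination of Weyl operators.

Conversely, let $\HH$ be bounded and nonzero, and use
\eqref{eq:decomposition}. If $m=0$, then $p,q\ne0$ by
\eqref{eq:weyl-sum}. By (b), $f_0$ and $g_0$ are constant, which gives
(2). If $m\ge1$, then $p=q=0$ by (a). For $m=2$, the functions $f_0$ and
$g_0$ are doubly periodic and hence constant, which gives (4).

Let $m=1$. If neither $f_0$ nor $g_0$ were constant, both period groups
would be nonzero cyclic subgroups of $\R a_1$. Then $\Gamma(g_0)^\circ$
would be a nonzero subgroup of $i\R a_1$, contrary to (c). So one of
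them is constant, which gives (3).
\end{proof}

\section{Finite sums of Hankel products}\label{sec:sums}

For a sum of $N$ products, the symmetry used in
Lemma~\ref{lem:spectrum} is replaced by the vanishing of a determinant
of order $N+1$. We exploit it through a local form of Luecking's
argument with Vandermonde products and symmetric
polynomials~\cite{Luecking}. Alexandrov and Rozenblum~\cite{AR} showed
that the underlying density statement fails for smooth symmetric
functions. We only need it near tuples of distinct points, where it
holds.

\begin{lemma}\label{lem:symmetric}
Let $\omega$ be a compactly supported distribution on $(\C^n)^L$ that
is invariant under permutations of $a_1,\ldots,a_L$. Suppose that
$\omega(\overline{P_1}P_2)=0$ for all antisymmetric holomorphic
polynomials $P_1,P_2$. Then $\omega$ vanishes near every point
$\bb=(b_1,\ldots,b_L)$ with distinct entries.
\end{lemma}

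\begin{proof}
Choose a linear function $\ell$ on $\C^n$ that separates the $b_i$, and
put
\[
D(\ba)=\prod_{i<j}\bigl(\ell(a_i)-\ell(a_j)\bigr),\qquad
\Pi(\ba)=\Bigl(\sum_{i=1}^La_i^\kappa\Bigr)_{1\le|\kappa|\le2L}.
\]
The symmetric distribution $\omega'=|D|^2\omega$ annihilates all
polynomials in $\Pi$ and $\overline\Pi$. By polynomial approximation,
$\omega'(\varphi\circ\Pi)=0$ for every smooth function $\varphi$.

The map $\Pi$ is proper, by Newton's identities in each coordinate.
Lagrange interpolation at $2L$ points shows that its fibers are the
orbits of the permutation group. Hermite interpolation at
$b_1,\ldots,b_L$ shows that $d\Pi(\bb)$ is injective. We can therefore
choose a neighborhood $O$ of $\bb$ on which $\Pi$ is an embedding and
whose permuted copies are disjoint. We can also choose a neighborhood
$O'$ of $\Pi(\bb)$ whose preimage lies in the union of these copies.

If a test function $\chi$ is supported close enough to $\bb$, there is
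$\varphi\in C_c^\infty(O')$ with $\varphi\circ\Pi=\chi$ on $O$. Then
$\varphi\circ\Pi$ is the sum of the permuted copies of $\chi$, and so
$L!\,\omega'(\chi)=0$. Since $D(\bb)\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
Put $G_l(y)=\overline{g_l(\bar y)}$ and
\[
u(z,y)=\sum_{l=1}^Nf_l(z)G_l(y),\qquad
\sigma=\bigl(e^{\partial_z\cdot\partial_y}-1\bigr)u.
\]
By \eqref{eq:kernel}, the Berezin transform of $S$ is
$\sigma(z,\bar z)$. Assume that it is bounded, as it is when $S$ is
bounded. By \eqref{eq:cauchy} with $s=1$, the function $\sigma$ has
exponential type. The Paley--Wiener--Schwartz theorem shows that the
Fourier transform $\nu$ of $\sigma(z,\bar z)$ has compact support.

Let $L=N+1$, and put
\[
U=\prod_{i=1}^Lu(z_i,y_i),\qquad
\Theta=\prod_{i,j=1}^L\bigl(e^{\Delta_{ij}}-1\bigr)U
=\prod_{i\ne j}\bigl(e^{\Delta_{ij}}-1\bigr)\prod_{i=1}^L\sigma(z_i,y_i).
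\]
The antisymmetrization of $U$ in $\by$ is $\det[u(z_i,y_j)]$. This
determinant vanishes, because the matrix has rank at most $N$. The
operator applied to $U$ commutes with permutations of $\by$, so the
antisymmetrization of $\Theta$ also vanishes.

For a compactly supported Fourier transform, both sides of
\eqref{eq:fourier} are entire in $M$, and the formula holds for every
$M$. Hence
\[
\Theta(\bz,\by)=\omega\bigl(e^{\bz\cdot\bar\ba-\by\cdot\ba}\bigr),\qquad
\omega=\prod_{i<j}\bigl|e^{-a_i\cdot\bar a_j}-1\bigr|^2\,\nu^{\otimes L}.
\]
If $P_2$ is an antisymmetric polynomial, then
$P_2(-\partial_{\by})\Theta(\bz,0)=0$ for all $\bz$. Differentiating at
$\bz=0$ gives $\omega(\overline{P_1}P_2)=0$ for every polynomial $P_1$.
By Lemma~\ref{lem:symmetric}, $\omega$ vanishes near every tuple of
distinct points. Consequently, among any $N+1$ distinct points of
$\supp\nu$ there are two, $a$ and $a'$, with $a\cdot\bar a'\in2\pi i\Z$.

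Cover $\C^n\setminus\{0\}$ by finitely many cones, in each of which
$\re(a\cdot\bar a')>0$ for all $a,a'$. Each cone contains at most $N$
points of $\supp\nu$, so $\supp\nu$ is finite. As at the end of the
proof of Lemma~\ref{lem:spectrum}, $\sigma(z,y)$ is a finite linear
combination of the functions $e^{z\cdot\bar a-y\cdot a}$. By
\eqref{eq:kernel} and \eqref{eq:weyl-kernel}, $S$ is a finite linear
combination of Weyl operators. In particular, it is bounded.

If $S$ is compact, its Berezin transform tends to zero at infinity. A
trigonometric polynomial with this property is zero, so $\sigma=0$ and
$S=0$. The assertion about commutators follows from
\eqref{eq:commutator}.
\end{proof}

\end{document}
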